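# Stiefel-Whitney classes as complete obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and McCrory showed that the Stiefel-Whitney homology classes of Euler functions commute with pushforward. We prove the converse: apart from an evident condition on supports, these classes are the only obstruction to deforming a map until it carries one given Euler function to another. We then prove a local converse. A map $f:M^m\to N^k$ of closed connected manifolds, $m>k$, is homotopic to a map whose local fibers all have odd Euler characteristic if and only if $f_*\pi_1M$ has finite index and $w^j(TM-f^*TN)=0$ for $j>m-k$. The proof also applies to singular spaces. A closed manifold is a branched covering of the sphere with odd local degrees exactly when its Stiefel-Whitney classes vanish.

---

We determine exactly what the Stiefel-Whitney classes of a singular space obstruct. Sullivan [S] defined these classes for real analytic varieties. Fu and McCrory [FuM] constructed them from the conormal cycle, and proved that they form a natural transformation $w$ from subanalytic Euler functions to mod 2 homology. Thus $g_*\alpha=\beta$ implies $g_*w(\alpha)=w(\beta)$. We show that, up to a homotopy of the map, this implication is an equivalence (Theorem 2.1). In particular, a map of compact connected real analytic varieties is homotopic to one whose fibers all have odd Euler characteristic if and only if it preserves the Stiefel-Whitney classes. It follows that every natural transformation from Euler functions to a homotopy functor, additive or not, factors uniquely through $w$ (Theorem 2.3).

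Most of the paper concerns the corresponding local problem. An *Euler map* is a map whose local fibers all have odd Euler characteristic. Fulton and MacPherson [FM] found a Stiefel-Whitney obstruction to such maps. We prove that, for maps of closed manifolds which lower the dimension, this obstruction and a necessary condition on fundamental groups are the only ones (Corollary 5.4). Theorem 5.3 allows the source to be singular. As a consequence, for a compact Euler space $X$ of pure dimension $m$ and for $2\le k\le m$, the classes $w_0(X),\dots,w_{k-1}(X)$ vanish if and only if $X$ has an Euler map to $S^k$ (Theorem 6.1).

The closest earlier completeness theorem is Akin's computation of the bordism of Euler spaces [A]. There the source may be changed by a bordism, whereas here it stays fixed. The relation of the classes to singularities of maps goes back to Banchoff [B] and McCrory [Mc]; for recent obstructions to smooth maps see [FeM]. The condition on fundamental groups is the one in Walsh's theorem on open maps [W]. Our method is to write the singularities of a map as a sum of spheres, remove each sphere by a 1-handle, and cancel the handle by a surgery which creates no new singularity mod 2. It has antecedents in the elimination of definite folds of maps to surfaces [Sa], [GK], and in Stallings's folding of graphs [St].

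## 1. Euler functions

Homology, constructible functions and Euler characteristics are taken mod 2. Subanalytic sets are compact and maps are continuous.

For a constructible function $\alpha$, the value $f_*\alpha(y)$ is the Euler integral of $\alpha$ over $f^{-1}(y)$, and $\Lambda\alpha(x)$ is its Euler integral over the link of $x$. Thus $\Lambda=1+D$, where $D$ is the duality operator, and $\Lambda$ commutes with pushforward [FuM, 3.14]. For a closed simplex $\sigma$ with interior $\sigma^\circ$,
$$\Lambda 1_\sigma=\Lambda 1_{\sigma^\circ}=1_{\partial\sigma}.$$
The function $\alpha$ is *Euler* if $\Lambda\alpha=0$, and $X$ is an *Euler space* if $1_X$ is Euler. Real analytic varieties are Euler spaces [S]. Let $F(X)$ be the group of Euler functions on $X$.

**1.1 Theorem** (Fu and McCrory [FuM, 4.15]). *For each $i\ge0$ there is a unique additive natural transformation $w_i:F\to H_i$ such that, on a closed analytic $d$-manifold $X$, the class $w_i(1_X)$ is Poincaré dual to $w^{d-i}(TX)$.*

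We write $w=\sum w_i$ and $w(X)=w(1_X)$. If $\alpha$ is constant on the open simplices of a triangulation and $\dim\operatorname{spt}\alpha\le d$, then the $d$-simplices on which $\alpha=1$ form a cycle representing $w_d(\alpha)$ [FuM, proof of 4.15]. The following is essentially Akin's theorem [A], in the language of functions.

**1.2 Lemma.** *The map $w:F(X)\to H_*(X)$ is onto. Suppose that $w(\alpha)=0$, that $\dim\operatorname{spt}\alpha\le d$, and that $\alpha$ is constant on the open simplices of a triangulation. Then $\alpha$ is a sum of functions $1_{\partial\sigma}$, for simplices $\sigma$ with $1\le\dim\sigma\le d+1$.*

*Proof.* By Thom's theorem and simplicial approximation, a class $z\in H_d(X)$ is $g_*[V]$ for a subanalytic map $g$ from a closed manifold $V$. Then $w(g_*1_V)$ equals $z$ plus terms of lower degree, and surjectivity follows by induction.

Each $1_{\partial\sigma}$ has $w=0$, since it is supported in a contractible set and has Euler integral zero. If $w(\alpha)=0$, the top cycle of $\alpha$ bounds a sum of $(d+1)$-simplices $\sigma$. Adding the functions $1_{\partial\sigma}$ to $\alpha$ lowers the dimension of its support, and we continue by induction. ∎

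## 2. The converse of the pushforward formula

**2.1 Theorem.** *Let $f:X\to Y$ be a continuous map of subanalytic sets, with $Y$ connected. Let $\alpha\in F(X)$, $\beta\in F(Y)$, and suppose $d=\dim\operatorname{spt}\alpha\ge1$. Then $f$ is homotopic to a subanalytic map $g$ with $g_*\alpha=\beta$ if and only if*
$$\dim\operatorname{spt}\beta\le d\qquad\text{and}\qquad f_*w(\alpha)=w(\beta).$$
*If $\operatorname{spt}\alpha$ is finite, the same holds with the first condition replaced by $\#\operatorname{spt}\beta\le\#\operatorname{spt}\alpha$.*

*Proof.* Necessity follows from (1.1). For sufficiency we may take $f$ subanalytic. By homotopy extension for triangulated pairs, we need only deform $f$ on $\operatorname{spt}\alpha$. If this set is finite, move some of its points bijectively onto $\operatorname{spt}\beta$. The others are even in number, and we move them to a single point.

Let $d\ge1$. By (1.2), $\beta+f_*\alpha$ is a sum of functions $1_{\partial\sigma}$ with $1\le j=\dim\sigma\le d+1$. So it suffices to add one such function to $f_*\alpha$ by a homotopy.

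Choose a closed ball inside an open $d$-simplex on which $\alpha=1$. Collapsing this ball gives a self-map of $\operatorname{spt}\alpha$ which is homotopic to the identity and pushes $\alpha$ forward to itself. We may therefore assume that $f$ has a constant value $y$ on the ball. Choose in it two disjoint smaller balls $B_1,B_2$. Choose also a subanalytic path from $y$ to a point $b\in\partial\sigma$.

On an outer shell of each $B_i$, redefine $f$ to send the concentric spheres to the successive points of the path. These spheres have even Euler characteristic, so they contribute nothing to the pushforward. Send the remaining closed ball in $B_1$ to $b$. Send the remaining closed ball in $B_2$ to $S^d$ by collapsing its boundary, and then to $\sigma\cong B^j$ by linear projection, with the collapsed point going to $b$.

The fibers of $S^d\to B^j$ are points over the boundary, and spheres or empty sets over the interior. Hence $B_1$ now contributes $1_b$, and $B_2$ contributes $1_{\partial\sigma}+1_b$. Each previously contributed $1_y$, so the total change is $1_{\partial\sigma}$. The new maps on the $B_i$ factor through the contractible union of an interval and $\sigma$, so the homotopy class is unchanged. ∎

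**2.2 Corollary.** *A continuous map $f:X\to Y$ of compact connected real analytic varieties is homotopic to a subanalytic map with $\chi(g^{-1}(y))$ odd for every $y\in Y$ if and only if $f_*w(X)=w(Y)$.*

*Proof.* The top class of $Y$ is nonzero, so $f_*w(X)=w(Y)$ implies $\dim Y\le\dim X$. Apply (2.1). ∎

**2.3 Theorem.** *Let $\Phi$ be a functor from subanalytic sets to sets which takes the same value on homotopic maps. Every natural transformation $t:F\to\Phi$ equals $t'\circ w$ for a unique natural transformation $t':H_*\to\Phi$.*

*Proof.* Suppose $w(\alpha)=w(\beta)$ in $H_*(X)$. On each component of $X$, let $\gamma$ be whichever of $\alpha,\beta$ has support of larger dimension, or of larger cardinality if both supports are finite. By (2.1), both $\alpha$ and $\beta$ are pushforwards of $\gamma$ under maps homotopic to the identity. Hence $t(\alpha)=t(\gamma)=t(\beta)$. Since $w$ is natural and onto, the theorem follows. ∎

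## 3. Euler maps

From now on $N$ is a closed connected analytic manifold of dimension $k\ge1$. We give it the piecewise-linear (PL) structure of a smooth subanalytic triangulation [FuM, §1]. The space $X$ is a compact polyhedron, for instance a subanalytically triangulated variety. Maps and constructible functions are PL unless otherwise stated. For standard PL topology see [RS].

Let $f:X\to N$, and let $B$ be the intersection of $X$ with a small closed cube centered at $x$. Write $f_x\beta$ for the germ of $f_*(\beta1_B)$ at $f(x)$. If $f$ is simplicial and $\beta=\sum a_\sigma1_\sigma$, a sum over closed simplices, then convexity gives
$$f_x\beta=\sum_{\sigma\ni x}a_\sigma1_{f(\sigma)} .$$
So $f_x\beta$ does not depend on $B$. The following rules are checked on single simplices.

- (a) The germ of $f_*\beta$ at $y$ is $\int_{f^{-1}(y)}f_{x'}\beta\,d\chi(x')$.
- (b) For $y$ near $f(x)$, the germ of $f_x\beta$ at $y$ is $\int_{B\cap f^{-1}(y)}f_{x'}\beta\,d\chi(x')$.
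- (c) $(g\circ f)_x=g_{f(x)}\circ f_x$.

**3.1 Definition.** The function $\beta$ is *flat at $x$* if $f_x\beta$ is constant, and *flat* if this holds for every $x$. The map $f$ is an *Euler map* if $1_X$ is flat. In other words, $\chi(B\cap f^{-1}(y))$ is odd for every $x$ and every $y$ near $f(x)$.

For an Euler space $X$ this is equivalent, by duality, to the local Euler condition of [FM]. Euler maps are open, and by (c) they are closed under composition.

Let $\bar w(N)$ be the inverse of the total Stiefel-Whitney class of $TN$. For an Euler function $c$ put
$$\xi(c)=f^*\bar w(N)\frown w(c)=\xi_0(c)+\xi_1(c)+\cdots,\qquad \xi_i(c)\in H_i(X).$$
The next result belongs to the bivariant theory of Fulton and MacPherson ([FM, §6], corrected in [E]; see also [Sch, §1]). We include a proof by conormal cycles.

**3.2 Proposition.** *If $c$ is Euler and flat, then $\xi_i(c)=0$ for $i<k$.*

*Proof.* Make $f$ simplicial, with $c=\sum a_\sigma1_\sigma$. We have $1_N=D1_N=\sum_T1_T$, the sum over all closed simplices of $N$. So flatness on an open simplex $\rho^\circ$ means that
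$$\sum_{\sigma\supset\rho,\ f(\sigma)=T}a_\sigma=c(\rho^\circ)\qquad\text{for every }T\supset f(\rho).\tag{1}$$

Embed $X$ linearly in $\mathbb R^p$, and then in $\mathbb R^p\times N$ as the graph of $f$. Consider a generic covector conormal to an open simplex $\tau^\circ$. Let $U$ be the set of vertices of the link of $\tau$ toward which it increases. The multiplicity of the conormal cycle of $c$ at this covector is the sum of the $a_\sigma$ over those $\sigma\supset\tau$ which have no vertex in $U$.

Suppose that such covectors, with $\tau$ and $U$ fixed, converge to $(0,\eta)$ at a point $x$, where $0\ne\eta\in T^*_{f(x)}N$. Call a vertex of the star of $f(\tau)$ positive, null or negative according to the sign of $\eta$ on the direction toward it. The vertices of $f(\tau)$ are null. The set $U$ contains all link vertices over positive vertices, and none over negative ones. Let $\rho$ range over the simplices obtained from $\tau$ by adjoining vertices of $U$ lying over null vertices. By inclusion-exclusion and (1), the multiplicity is
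$$\sum_\rho c(\rho^\circ)\cdot\#\{T\supset f(\rho)\mid T\text{ has no positive vertex}\}.$$
The nonpositive vertices in the link of $f(\rho)$ span a deformation retract of a closed hemisphere, and this complex has an odd number of simplices. Counting $T=f(\rho)$ as well, we see that each cardinality above is even.

Thus the projectivized conormal cycle $\mathbb PN^*(c)$ misses $\mathbb P(0\times T^*N)$. On the complement of this set the tautological line bundle embeds in a trivial bundle of rank $p$, so its Euler class satisfies $\zeta^p=0$. By the definition of $w$ [FuM, 4.6],
$$\xi_i(c)=\pi_*\bigl([\mathbb PN^*(c)]\frown\zeta^{p+k-1-i}\bigr),$$
which vanishes for $i<k$. ∎

Since $N$ need not have an affine structure, we prove the form of general position that we use.

**3.3 Lemma.** *Every continuous map $X\to N$ is homotopic to a PL map $f$ for which there are subpolyhedra $\Sigma\subset Z\subset X$ with the following properties.*

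1. *$\dim\Sigma<k$, and near each point outside $\Sigma$ the map $f$ is a product projection.*
2. *$f|Z$ is finite-to-one, and $H_i(X,Z)=0$ for $i\le k$. If $\dim X\le k$, then $Z=X$.*

*Proof.* Take a fine triangulation of $X$. We define $f$ on successive skeleta, close to the given map. We require that the local product structures respect the simplices, and that $Z\cap\sigma$ be $(k-1)$-connected for each simplex $\sigma$. The vertices belong to both $\Sigma$ and $Z$.

Suppose $f$ is defined on $\partial\sigma$, with image in a convex chart of $N$. Subdivide $\partial\sigma$ so that $f$ is affine on simplices and $\Sigma$, $Z$ meet $\partial\sigma$ in subcomplexes. Extend $f$ conically over $\sigma=v*\partial\sigma$, with $f(v)$ outside the affine hulls of the images of all simplices of dimension less than $k$. Add to $Z$ the cone on the $(k-1)$-skeleton of $Z\cap\partial\sigma$. Add to $\Sigma$ the cone on the $(k-2)$-skeleton of $\Sigma\cap\partial\sigma$. Then $f|Z$ is still finite-to-one. The polyhedron $Z\cap\sigma$ is the $k$-skeleton of a cone, so it is $(k-1)$-connected.

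Let $x\in\partial\sigma$. Near a point of the segment $xv$ other than $v$, the simplex $\sigma$ is the product of a neighborhood of $x$ in $\partial\sigma$ with an interval. In these coordinates $f(h,t)=f(h)+tu+\text{const}$ for a vector $u$. If $x\notin\Sigma$, a shear extends the product structure of $f$ at $x$. If $x$ is interior to a $(k-1)$-simplex of $\Sigma$, the open segment lies in the interior of a $k$-simplex on which $f$ is injective, and a shear again gives a product structure. This proves (1). The assertion about homology follows from the Mayer-Vietoris sequence, adding one simplex at a time. ∎

**3.4 Definition.** A *defect* of $f$ is a constructible function $\mu$ such that $1_X+\mu$ is flat and $\dim\operatorname{spt}\mu<k$.

For a generic linear map, the top-dimensional part of the defect constructed below is the singularity cycle of [B] and [Mc]. For the analogous functions of stable smooth maps see [DF].

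**3.5 Proposition.** *Let $X$ be an Euler space and let $f$ be as in (3.3). Then $f$ has a defect $\mu$ which is an Euler function supported in $\Sigma$. If $\xi_i(1_X)=0$ for $i<k$, then $\mu=\Lambda\gamma$ for a function $\gamma$ supported in $Z$.*

*Proof.* Fix $x$, and let $B$ be as above, with frontier $\partial B$ in $X$. Since $X$ is Euler, $\Lambda1_B=1_{\partial B}$.

Let $x'\in\partial B$ with $f(x')=f(x)$. Then $x'\notin\Sigma$, because $f|\Sigma$ is finite-to-one. Near $x'$, both $X$ and $f$ are invariant under translation along the ray from $x$, and this ray is transverse to $\partial B$. Hence $f_{x'}1_{\partial B}=f_{x'}1_X=1$. By (a), the function $\Lambda f_*1_B=f_*1_{\partial B}$ is constant near $f(x)$. On a manifold the support of $\Lambda\beta$ is nowhere dense, so the constant is zero.

Therefore $f_x1_X$ is the germ of an Euler function on $N$. Such a germ has the same value on the two sides of each $(k-1)$-simplex, so it has a well-defined generic value $c(x)$. The function $c$ is constructible and equals $1$ outside $\Sigma$. Taking generic values in (b), with $\beta=1_X$, gives $c(x)=(f_xc)(y)$ for all $y$ near $f(x)$. So $c$ is flat, and $\mu=1_X+c$ is a defect.

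The germ $f_x\mu=f_x1_X+c(x)$ is Euler. As $f$ is finite-to-one on $\operatorname{spt}\mu$, we get $\Lambda\mu(x)=(\Lambda f_x\mu)(f(x))=0$. Thus $\mu$ and $c$ are Euler.

Now suppose $\xi_i(1_X)=0$ for $i<k$. The class $\xi(\mu)=\xi(1_X)+\xi(c)$ vanishes in degrees less than $k$ by (3.2), and in the other degrees because $\dim\Sigma<k$. So $w(\mu)=0$ in $H_*(X)$. By (3.3)(2) it also vanishes in $H_*(Z)$, and (1.2) provides $\gamma$. ∎

## 4. Lenses and necks

Let $X$ have pure dimension $m=k+q$, with $q\ge0$, and let $f:X\to N$ have defect $\mu$. Let $X^\circ$ be the open set where $X$ is a PL manifold without boundary. A point is *regular* if it lies in $X^\circ$ and, near it, $f$ is a PL submersion and $\mu=0$. A path is *vertical* if it lies in a fiber.

A *modification* replaces $(X,f,\mu)$ by a triple $(X',f',\mu')$ for which there is a PL homeomorphism $h:X'\to X$ with $f'\simeq f\circ h$. We then drop the primes. We write $*$ for the join and $I=[-1,1]$, and we put $S^{-1}=\emptyset$.

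**4.1 Definition.** For $0\le j\le k$, a *$j$-lens* is an embedding of the $m$-ball $S^{j-1}*(I^{k-j}\times I^q)$ in $X$ which covers, by the obvious projection, an embedding of the $k$-ball $S^{j-1}*I^{k-j}$ in $N$. The latter is its *base*, and the image of $S^{j-1}$ is its *rim*. We require that the embeddings extend to the joins with slightly larger cubes, and that all points off the rim be regular. A family of lenses is *separated* if any two meet only in points of both rims. We identify a rim with its characteristic function.

A $k$-lens is thus a family of $q$-cubes over a disk, shrinking to points over the boundary. If $q\ge1$, it contains two separated $k$-lenses with the same base and rim, obtained from two disjoint cubes in $I^q$.

**4.2 Lemma.** *Suppose $j<k$ and $j\le m-2$. Every $j$-lens contains a separated family of three $(j+1)$-lenses whose rims add up to its rim.*

*Proof.* In the interior of $I^{k-j}\times I^q$ choose a triangle with no vertical side. Around its sides choose three thin $1$-lenses meeting only at the vertices, and take their joins with $S^{j-1}$. A point of $S^{j-1}$ lies on all three new rims. Any other point lies on two or none. ∎

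**4.3 Lemma.** *Suppose that the regular points are dense and that $\mu=\Lambda\gamma$, where $\dim\operatorname{spt}\gamma<m$ and $f$ is finite-to-one on $\operatorname{spt}\gamma$. Then $\mu$ is the sum of the rims of a separated family of lenses. They can be taken to be $k$-lenses if $q\ge1$, and $(k-1)$-lenses if $q=0$. They can be chosen with arbitrarily small bases, in any given neighborhood of $\operatorname{spt}\gamma$.*

*Proof.* Make $f$ simplicial for fine triangulations adapted to $\gamma$. Then $\mu$ is a sum of functions $1_{\partial\tau}$, for simplices $\tau$ of dimension $j$, $1\le j<m$, on which $f$ is injective.

For each $\tau$ choose an $m$-simplex $\rho\supset\tau$. It maps onto a $k$-simplex, and its interior is regular. Through the barycenter $b$ of $\tau$ take an affine subspace complementary to $\tau$ and containing the kernel of $f|\rho$. In this subspace choose a small cube $O=I^{k-j}\times I^q\subset\rho^\circ$ near $b$, whose second factor is vertical. Then $\partial\tau*O$ is a $j$-lens with rim $\partial\tau$.

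Make these choices in order of increasing $\dim\tau$. The earlier lenses form a compact polyhedron disjoint from $\tau^\circ$. If $O$ is close enough to $b$, the new lens meets this polyhedron only in $\partial\tau$. So the family is separated. Now apply (4.2) repeatedly. ∎

Let $q\ge1$, and let $A,A'$ be disjoint $k$-lenses with the same parametrized base. Remove their interiors, and glue their boundaries $S^{k-1}*\partial I^q$ by $\mathrm{id}*\varphi$, where $\varphi$ is a PL homeomorphism of $\partial I^q$. We call this *forming a neck*. The map $f$ induces a map $f'$ on the resulting space $X'$.

**4.4 Lemma.** *The points of the neck off the common rim are regular. The map $f'$ has a defect equal to $\mu$ away from the rim, and to $\mu(x)+\mu(x')+1$ at the point obtained by identifying rim points $x\in A$ and $x'\in A'$.*

*Proof.* Off the rim we have glued two submersions along fiberwise collared boundaries. At a rim point, additivity gives
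$$f'_x1_{X'}=f_x1_X+f_{x'}1_X+f_x1_{\partial A}.$$
The fibers of $\partial A$ are spheres $S^{q-1}$ over the interior of the base, and points over its boundary. Hence $f_x1_{\partial A}=f_x1_{\text{rim}}$. It follows that $f'_x(1_{X'}+\mu')$ is the sum of the two constants $f_x(1_X+\mu)$ and $f_{x'}(1_X+\mu)$. ∎

A *bubble* over a $k$-ball $D\subset N$ is the projection
$$S^m=S^{k-1}*S^q\longrightarrow S^{k-1}*\mathrm{point}=D .$$
It has defect $1_{S^{k-1}}$, and this sphere is the rim of a *fold lens* $S^{k-1}*Q$, for a small cube $Q\subset S^q$.

Suppose the base of a $k$-lens $A\subset X$ lies in the interior of $D$. We *attach the bubble* to $A$ by forming a neck between $A$ and a lens in the bubble disjoint from the fold lens. This replaces the ball $A$ by another ball, and both map into $D$. So it is a modification, even if the rim of $A$ contains singular points of $X$. It adds the rim of $A$ to $\mu$, and adds the rim of the fold lens. Attaching a small bubble to each lens of (4.3) gives the following.

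**4.5 Proposition.** *Assume the hypotheses of (4.3), with $q\ge1$. After a modification in an arbitrarily small neighborhood of $\operatorname{spt}\gamma$, the defect is the sum of the rims of pairwise disjoint $k$-lenses in $X^\circ$, with arbitrarily small bases.* ∎

The handles used in the next section will be cancelled by means of one model map.

**4.6 Proposition.** *For every $n\ge2$ there is an Euler map $S^{n+1}\to S^n$ with a regular fiber consisting of a single unknotted circle.*

*Proof.* Let $\eta:S^3\to S^2$ be the PL Hopf bundle. It proves the case $n=2$. For $n\ge3$ consider
$$h=\mathrm{id}*\eta:\ S^{n-3}*S^3\longrightarrow S^{n-3}*S^2 .$$
Away from $S^{n-3}$ this is a circle bundle, and over $S^{n-3}$ its fibers are points. So it has defect $1_{S^{n-3}}$. A $2$-lens for $\eta$, joined with $S^{n-3}$, is an $n$-lens for $h$. Its base is a hemisphere, with boundary $S^{n-1}=S^{n-3}*S^1$. Split it into two separated lenses with the same rim.

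Apply (4.2) repeatedly to a $0$-lens for the identity map of $S^{n-1}$. We obtain an odd number $r=3^{n-2}$ of spheres $S_1,\dots,S_r\subset S^{n-1}$, of dimension $n-3$, with $\sum1_{S_i}=0$. Each is the rim of a lens $S^{n-3}*I$. By Newman's theorem there is therefore a homeomorphism of $S^{n-1}$ taking $S^{n-3}$ to $S_i$. Compose $h$ with its suspension to get a map $h_i$.

Join the source of $h_i$ to the source of $h_{i+1}$ by a neck over the hemisphere, for $1\le i<r$. The result is a sphere, and all the rims are identified. By (4.4) the defect is
$$\textstyle\sum_i1_{S_i}+(r-1)1_{S^{n-1}}=0 .$$
Over the open hemisphere the fiber is a connected sum of $r$ circles, hence one circle. It is unknotted because its codimension is at least three. ∎

## 5. Removing the defect

In this section $q\ge1$, and $m\ge3$ until (5.4). A *box* over a $k$-ball $D\subset N$ is a fiber-preserving embedding of $D\times I^q$ in the regular set.

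We use the following standard consequences of patching submersion charts. A submersion is a product near a compact subset of a fiber. A regular section over an arc extends to the central section of a box over a neighborhood of the arc. A regular section over an arc, preceded or followed by a regular vertical arc, can be replaced by a nearby section with the same ends.

**5.1 Lemma.** *Let $A,A'\subset X^\circ$ be disjoint $k$-lenses with the same base, with all points of $A'$ regular. Suppose they are joined by a regular vertical arc over an interior point of the base. Then there is a modification which adds the rim of $A$ to $\mu$. It consists of forming a neck so that the arc closes up, and then changing a small neighborhood of a circle parallel to the closed arc. This neighborhood can be chosen to miss any given one-dimensional polyhedron.*

*Proof.* We may assume that the arc meets the lenses only at its ends. Choose the gluing so that the arc closes to a circle with orientable neighborhood in its fiber. By (4.4) the defect changes as required. The circle has a regular product neighborhood
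$$\nu=E\times I^{q-1}\times S^1,$$
on which $f$ is the projection to a small $k$-ball $E$. The cube $E\times I^{q-1}$ has dimension $m-1\ge2$. Replacing it by a smaller product cube, we can make $\nu$ miss the given polyhedron.

Take the map of (4.6) with $n=m-1$. Remove from $S^m$ the preimage of a small open disk around the distinguished regular value. We obtain an Euler map
$$D^2\times S^{m-2}\longrightarrow D^{m-1}\cong E\times I^{q-1}$$
which is a trivial circle bundle near the boundary. Glue it in place of $\nu$, preserving the circle fibers, and compose with the projection to $E$. By rule (c), no defect is created.

Topologically, the neck is a surgery on $X^\circ$ given by a 1-handle. The second step is a surgery given by a 2-handle, whose attaching circle meets the belt sphere of the 1-handle transversely in one point. The handles cancel, whatever the framing, so the trace of the two surgeries is $X\times[0,1]$. The maps at its two ends extend over the trace: over the 1-handle $A\times[0,1]$ by the common projection of $A$ and $A'$, and over the 2-handle because $E$ is contractible. So we have a modification. ∎

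To apply (5.1) we need vertical arcs. We produce them by folding together two sections over the same arc.

**5.2 Lemma.** *Let $e,e'$ be regular sections over an arc $J\subset N$ from $y_0$ to $y_1$, which meet only over $y_0$. Let $\Gamma\subset X$ be a one-dimensional polyhedron; if $q=1$, assume that $\Gamma\cap f^{-1}(J)$ is finite. There is a modification, leaving $\mu$ unchanged, after which $e(y_1)$ and $e'(y_1)$ are joined by a regular vertical arc. It takes place arbitrarily near $e\cup e'$, and misses $\Gamma\cup e\cup e'$.*

*Moreover, let $\ell,\ell'$ be disjoint regular vertical segments with midpoints $e(y_1),e'(y_1)$. Then we can arrange that each end of $\ell$ is joined by a regular vertical arc to an end of $\ell'$.*

*Proof.* Choose $y_*\in J$ slightly beyond $y_0$, so that $e(y_*)$ and $e'(y_*)$ are joined by a short vertical arc. Let $J_*$ be the part of $J$ from $y_*$ to $y_1$. Choose disjoint thin boxes about $e(J_*)$ and $e'(J_*)$, over a regular neighborhood $D$ of $J_*$.

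In each box choose a slab $D\times Q$, where $Q$ is a small cube not containing $0$. If $q=1$, take the slab on the side through which the vertical arc leaves the box. By general position, or by the finiteness hypothesis if $q=1$, we can choose $Q$ and shrink $D$ so that the slabs miss $\Gamma\cup e\cup e'$.

In the first slab take two separated $k$-lenses $A_1,A_2$ with base $D$ and the same rim. In the second take two disjoint $k$-lenses $A_1',A_2'$ with base $D$. If $q=1$, number them so that along the vertical arc the order is
$$e(y_*),\quad A_2,\quad A_1,\quad A_1',\quad A_2',\quad e'(y_*).$$

Apply (5.1) to $A_1,A_1'$, over a point near $y_*$. In a nearby fiber, $A_2$ and $A_2'$ are now joined by a vertical arc through the first neck. Apply (5.1) to them also. The common rim has been added twice, so $\mu$ is unchanged.

Over $y_1$, the two changes near circles have no effect. If $q\ge2$, the fibers of the two boxes over $y_1$ have been joined by two tubes, and the assertions are clear. If $q=1$, the second neck joins the two sides containing $e(y_1)$ and $e'(y_1)$, and the first neck joins the two opposite sides. Both assertions again follow. ∎

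**5.3 Theorem.** *Let $X$ be a compact Euler polyhedron of pure dimension $m\ge3$. Let $f:X\to N$ be a continuous map to a closed connected manifold of dimension $k$, $1\le k<m$. Suppose that $f_*\pi_1V$ has finite index in $\pi_1N$ for each component $V$ of $X^\circ$; this is automatic if $\pi_1N$ is finite. Then $f$ is homotopic to an Euler map if and only if*
$$f^*\bar w(N)\frown w(X)\ \in\ \bigoplus_{i\ge k}H_i(X).$$

*Proof.* Necessity is (3.2). We prove sufficiency in four steps.

*Step 1: reduction to disjoint lenses.* By (3.3), (3.5) and (4.5), we may assume that $\mu$ is the sum of the rims of a family of disjoint $k$-lenses in $X^\circ$. The nonregular points of $X^\circ$ lie in a polyhedron of dimension less than $k$, hence of codimension at least two.

We treat each component $V$ in turn, by modifications supported in compact subsets of $V$. Lifting $f|V$ to a finite cover of $N$, we may assume that $\pi_1V\to\pi_1N$ is onto. Let $R$ be the set of regular points of $V$ outside the lenses of the family. Then $R$ is connected and $\pi_1R\to\pi_1N$ is onto. Fix $x_0\in R$.

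*Step 2: lifting loops.* Call two PL paths in $N$ *equivalent* if they are homotopic, relative to their ends, within a one-dimensional subpolyhedron. This means that they differ by inserting and deleting backtracks. Let $\Pi$ be the group of classes of loops at $f(x_0)$. We will arrange that every element of $\Pi$ is the projection of a loop in $R$.

Let $O_a$ be the open stars of the vertices of a triangulation of $N$. Their closures $D_a$ are balls, and their nonempty pairwise intersections are connected. For a path $g$ from $f(x_0)$ into $O_a$, let $\Pi(g,a)$ consist of the classes of the loops $g\lambda g^{-1}$, with $\lambda$ a loop in $O_a$.

The usual proof of van Kampen's theorem gives two facts. First, $\Pi$ is generated by finitely many elements together with one subgroup $\Pi(g,a)$ for each $a$. Second, the kernel of $\Pi\to\pi_1N$ is generated by all the subgroups $\Pi(g,a)$. Each of the finitely many elements is the product of the projection of a loop in $R$ and an element of this kernel. Consequently $\Pi$ is generated by the projections of finitely many loops in $R$, together with finitely many subgroups $\Pi(g,a)$. We fix these loops. We include every $a$ among the pairs $(g,a)$.

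Suppose $x\in R$ and $f(x)\in O_b$. Near $x$, choose two separated $k$-lenses with the same rim, lying over $O_b$ and missing the paths, sheets and reserve boxes selected so far. Adding both to the family does not change the sum of the rims. To the first attach a bubble over a ball containing $D_b$ in its interior. The second lens and the fold lens remain in the family, which is again disjoint.

In the bubble select a section over $D_b$, called its *sheet*, and a *reserve box* over $D_b$. Take them disjoint from each other, from the neck and from the fold lens. There is a path in the new $R$ from $x$ to the sheet, lying over $O_b$ and avoiding the reserve boxes. By continuing it in the sheet, we can make its projection equivalent to any given path in $O_b$ starting at $f(x)$.

Repeat this construction along a chain of stars covering $g$. We obtain a path in $R$ from $x_0$ to a sheet over $D_a$, whose projection is equivalent to $g$. Every element of $\Pi(g,a)$ is then the projection of a loop in $R$. After doing this for the finitely many pairs $(g,a)$, we have the desired property. We also have a reserve box over each $D_a$.

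Finally, apply (4.5) again, with $\gamma$ the sum of the characteristic functions of the central $k$-disks of the lenses. This leaves the selected paths, sheets and reserve boxes untouched. Now the base of each lens lies in some $O_a$.

*Step 3: paths to the reserve boxes.* For each lens $A$ of the family choose a slab in a reserve box over its base, using disjoint slabs for different lenses. In this slab choose two disjoint lenses $A',A''$ with the same base as $A$. Over an interior point of the base choose a vertical segment $\ell'$ joining $A'$ to $A''$. Over the same point choose a short vertical segment $\ell$ issuing from $A$ and missing everything else selected.

Remove all these lenses and segments from $R$. It remains connected, because $m\ge3$, and every element of $\Pi$ is still the projection of a loop in $R$.

Starting at the midpoints of $\ell$ and $\ell'$, choose sections over one short arc $J$ which otherwise lie in $R$. Join their other ends by a path in $R$ through $x_0$. By inserting a suitable loop at $x_0$, we can make the projection $u$ of this path equivalent to a constant. We have obtained a path from $\ell$ to $\ell'$ with projection $JuJ^{-1}$. After subdividing, and absorbing vertical pieces into adjacent sections, we may assume that the path is a concatenation of sections over arcs. Then $u$ is a word in these arcs which reduces to the empty word. Choose such a path for every $A$.

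*Step 4: cancellation.* Fix $A$. If $u$ is not empty, it contains a backtrack. This is covered by two sections $e,e'$ over the same arc, which meet over the turning point. Let $\Gamma$ be the remainder of all the chosen paths.

If $q=1$, then $k\ge2$. In this case perturb the arc, fixing its ends, so that it meets $f(\Gamma)$ in a finite set, and move $e,e'$ with it. Then $\Gamma$ has only finitely many points over the arc.

If the outer ends of $e$ and $e'$ coincide, delete the backtrack. Otherwise shorten it to the meeting point of $e$ and $e'$ nearest those ends, and apply (5.2). The backtrack is replaced by a vertical arc, which we absorb into an adjacent section. The defect is unchanged, as are the lenses, the segments and the other paths.

After finitely many such operations $u$ is empty. Treat the last backtrack $JJ^{-1}$ in the same way, using the final assertion of (5.2). We obtain a regular vertical arc from $A$ to $A'$ or to $A''$. By (5.1), we can now remove the rim of $A$ from $\mu$ without disturbing the other lenses or their paths.

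Doing this for every lens, and for every component $V$, gives $\mu=0$. So $f$ is an Euler map. ∎

For manifolds the hypothesis on fundamental groups is necessary, and we get a complete answer.

**5.4 Corollary.** *Let $f:M^m\to N^k$ be a continuous map of closed connected analytic manifolds, with $m>k\ge1$. Then $f$ is homotopic to an Euler map if and only if*

1. *$f_*\pi_1M$ has finite index in $\pi_1N$, and*
2. *$w^j(TM-f^*TN)=0$ for all $j>m-k$.*

*Proof.* By Poincaré duality, (2) is the homological condition of (5.3). An Euler map lifts to the covering of $N$ associated with $f_*\pi_1M$. The image of the lift is open and compact, so the covering is finite. Together with (3.2) and (5.3), this proves everything except sufficiency for $m=2$, $N=S^1$.

In that case $\chi(M)$ is even, and after lifting we may assume that $f_*\pi_1M=\pi_1S^1$. Choose a map homotopic to $f$ with a regular fiber having as few components as possible, and cut $M$ along this fiber. No piece has two incoming or two outgoing boundary circles, since we could band them together. No piece has only one boundary circle, since we could remove it. So the pieces form a cycle, and by surjectivity there is just one.

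This connected cobordism has a Morse function with only saddles, all at one level. If there are none, we have a fibration. Otherwise the critical level is a connected graph. Collapsing a maximal tree in it is a map homotopic to a homeomorphism, and it leaves a single singular point. If the valence of this point is $2r$, then $\chi(M)=1-r$. The nearby local fibers consist of $r$ arcs, and $r$ is odd. ∎

## 6. Maps to spheres

When the target is a sphere, the obstruction consists of Sullivan's classes themselves. If the homotopy class is left free, we can also treat the case of equal dimensions.

**6.1 Theorem.** *Let $X$ be a compact Euler polyhedron of pure dimension $m$, and let $2\le k\le m$. There is an Euler map $X\to S^k$ if and only if*
$$w_0(X)=w_1(X)=\dots=w_{k-1}(X)=0 .$$
*When these classes vanish and $k<m$, every homotopy class contains an Euler map. When they vanish and $k=m$, there is a finite-to-one Euler map.*

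*Proof.* Since $\bar w(S^k)=1$, necessity is (3.2), and the case $k<m$ follows from (5.3).

Let $k=m$. By (3.3) and (3.5) there is a finite-to-one map $f:X\to S^m$ with defect $\mu=\Lambda\gamma$. Make $f$ simplicial, for a triangulation adapted to $\gamma$.

For each $m$-simplex $\tau$ on whose interior $\gamma=1$, we use Alexander's device [Al]. We replace $f|\tau$ by a homeomorphism onto the closure of $S^m\setminus f(\tau)$, agreeing with $f$ on $\partial\tau$. At a point $x\in\partial\tau$, this adds $1+1_{f(\partial\tau)}$ to the germ $f_x1_X$. So it adds $1_{\partial\tau}$ to the defect. We may therefore assume that $\dim\operatorname{spt}\gamma<m$.

By (4.3), $\mu$ is now the sum of the rims of a separated family of $(m-1)$-lenses. On each of them, Newman's theorem identifies $f$ with the inclusion
$$S^{m-2}*I\longrightarrow S^{m-2}*S^1=S^m .$$
Replace the inclusion $I\to S^1$ by an immersion which has the same germs at the ends and goes once more around the circle. The new map is a local homeomorphism on the lens off its rim. At a rim point, $f_x1_X$ changes by $1+1_{f(\text{rim})}$, so the rim is added to the defect. Doing this in every lens gives $\mu=0$. ∎

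A *branched covering* of PL manifolds is a finite-to-one open PL map. Its local degree at $x$ is the number of points in a generic local fiber. Alexander [Al] proved that every closed orientable manifold is a branched covering of the sphere. We can now say when the local degrees can all be made odd.

**6.2 Corollary.** *A closed analytic manifold $M$ of dimension $m\ge2$ is a branched covering of $S^m$ with all local degrees odd if and only if $w^j(TM)=0$ for all $j>0$. For $m\le7$ this holds if and only if $M$ is a spin manifold.*

*Proof.* A finite-to-one Euler map is open and has odd local degrees. Conversely, the local degrees at the points of any local fiber near $x$ add up to the local degree at $x$. So a branched covering with odd local degrees is an Euler map. The first assertion now follows from (6.1). The second follows from Wu's formula, since the Wu classes of a spin manifold vanish in degrees $1,2,3$ and in degrees greater than $m/2$. ∎

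**Remarks.** (1) The inequality $m>k$ in (5.4) cannot be weakened. For $m\ge2$, a constant map $S^m\to S^m$ satisfies both conditions. But an Euler map between these spheres is open, so it cannot fold along an $(m-1)$-simplex of a triangulation, and its degree is nonzero.

(2) The finite index hypothesis in (5.3) is necessary whenever $X^\circ$ is connected and $\pi_1X^\circ\to\pi_1X$ is onto, by the argument of (5.4). For other singular spaces, and $\pi_1N$ infinite, we have not determined the exact condition on fundamental groups.
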